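\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\brho}{\boldsymbol\varrho}
\newcommand{\bPhi}{\overline\Phi}
\newcommand{\nrm}[1]{\|#1\|_{*}}

\title{\bfseries Sharp Error Rates for Simultaneous Inference on False Discovery Proportions under Rosenbaum's Sensitivity Model}
\author{Claude}
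\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lin and Fogarty constructed sensitivity sets for the false discovery proportion in matched observational studies, and showed that they cover simultaneously over all subsets of outcomes with asymptotic probability at least $1-\alpha$. We determine the exact worst case. At every sensitivity parameter $\Gamma>1$, under their assumptions, the coverage is at least $1-\alpha/2$, and this constant is attained for every number of outcomes. The reason is a square-root law: for any continuous two-sided local tests of level $\alpha$, optimizing over a hidden bias shared by the outcomes raises the coverage to at least $\sqrt{1-\alpha}$, which is also sharp. Nothing is assumed about the dependence among outcomes or the sizes of the matched sets. We obtain uniformly tighter sensitivity sets from the same integer program. At $\alpha=0.05$, the levels of their component tests are within $1.3\%$ of the largest possible. With bounded scores and $B$ matched sets, the guarantees extend from a fixed number of outcomes to $\exp\{o(B^{1/12})\}$ outcomes.
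\end{abstract}

\section{Introduction}

Matching removes bias from the covariates that were recorded, and leaves open the possibility of bias from those that were not. A sensitivity analysis asks which conclusions survive when two matched individuals may differ in their odds of treatment by a factor $\Gamma$ \citep{ros87,ros02}. When a study has many outcomes, the investigator pays twice, once for hidden bias and once for multiplicity. It is natural to ask whether part of the second payment is already covered by the first.

\citet{gs11} showed how closed testing \citep{marcus} yields confidence bounds for the false discovery proportion (FDP) that hold for all subsets of hypotheses at once. \citet{lf25} brought these bounds to sensitivity analysis. Following \citet{fs16}, they require one configuration of hidden bias to account for all the outcomes in an intersection hypothesis. Their Theorem~1 gives simultaneous coverage $1-\alpha$ for arbitrary local tests of level $\alpha$. Their Theorem~2 gives coverage $1-\alpha-o(1)$ for the procedure that they implement, which applies the Bonferroni correction to two-sided normal $p$-values for a fixed number of outcomes. Both proofs reduce the problem to the local test at the true configuration, so they take no credit for the other configurations available to the optimizer.

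In this work we compute how much those other configurations are worth. For every $\Gamma>1$, the asymptotic error rate of the implemented procedure is at most $\alpha/2$, and some studies attain $\alpha/2$. The procedure may therefore be run at level $2\alpha$, or with slightly better constants still. For general two-sided local tests, the coverage $1-\alpha$ improves to $\sqrt{1-\alpha}$. We identify how quickly $\Gamma$ may approach one, and we extend the bound for the implemented procedure to exponentially many outcomes.

With one outcome, the factor of two is a familiar feature of partial identification: the truth cannot lie near both ends of a wide interval, so only one tail matters \citep{im04,stoye}. The same reasoning applies to procedures that compute a separate worst-case $p$-value for each outcome. It breaks down under a shared configuration, because the bias that explains one outcome can make another harder to explain, and then both tails of an outcome can lead to rejection. We use instead the correlation inequality of \citet{harris}. Other work on multiple outcomes gains power by optimizing over combinations of outcomes \citep{cof20}, by sample splitting \citep{bek26}, or by modifying the model for confounding \citep{fhz26}. Here the statistics and the model are those of \citet{lf25}.

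\subsection{Motivating example: a study with 21 outcomes}

\citet{lf25} examine 21 adult outcomes in a study of childhood abuse. To leave the intersection of all 21 hypotheses standing at $\alpha=0.05$, a configuration of hidden bias must bring every standardized deviate below $3.038$ in absolute value. Our results replace this number by $2.815$, and show that no threshold valid for all studies can be smaller at this precision. For a single hypothesis, the threshold falls from $1.960$ to $1.645$. We do not reanalyze their data.

Section~\ref{sec:setup} fixes notation. Section~\ref{sec:main} gives the error rates and the improved sensitivity sets, and Section~\ref{sec:many} lets the number of outcomes grow. Section~\ref{sec:disc} lists what remains open. Proofs are in the Supplementary Material.

\section{Matched studies with multiple outcomes}\label{sec:setup}

\subsection{Potential outcomes and hypotheses}

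There are $N$ units in matched sets $\cM_1,\dots,\cM_B$. Each set contains one treated unit and at least one control, and $Z_i$ indicates treatment. Unit $i$ has fixed potential outcomes $r_{Tik}$ and $r_{Cik}$ for each $k\in[K]=\{1,\dots,K\}$. The hypothesis $H_k$ states that $r_{Tik}=r_{Cik}$ for all $i$. Let $\cH_0$ index the true hypotheses, and put
\[
m=|\cH_0|,\qquad V(\cR)=|\cR\cap\cH_0|\quad(\cR\subseteq[K]).
\]
The FDP of a nonempty set $\cR$ is $V(\cR)/|\cR|$. All bounds below hold trivially when $m=0$, so we take $m\ge1$. Limits are taken as $B\to\infty$, with $\alpha\in(0,1/2)$ fixed. We write $\Phi$ for the standard normal distribution function, $\bPhi=1-\Phi$, and $z_a=\bPhi^{-1}(a)$.

\subsection{The sensitivity model and the test statistics}

Rosenbaum's model $\cP_\Gamma$ is the set of vectors $\brho=(\varrho_1,\dots,\varrho_N)$ with positive entries such that, in each matched set, the entries sum to one and $\varrho_i\le\Gamma\varrho_j$ for all $i,j$. Under $\P_{\brho}$ the sets are independent and unit $i$ is treated with probability $\varrho_i$. The true configuration is $\brho_0$, and $\P=\P_{\brho_0}$.

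Outcome $k$ is tested with $T_k=\sum_iZ_iq_{ik}$. The scores $q_{ik}$ are functions of the observed values of that outcome, so they are fixed under $H_k$. We assume that they vary within at least one matched set. Treating the scores as fixed, let $\mu_{k,\brho}$ and $\sigma_{k,\brho}$ be the mean and standard deviation of $T_k$ under $\P_{\brho}$, and let $\Sigma_{\cJ,\brho}$ be the correlation matrix of $(T_k)_{k\in\cJ}$. Put
\[
X_{k,\brho}=\frac{T_k-\mu_{k,\brho}}{\sigma_{k,\brho}},\qquad X_{\cJ,\brho}=(X_{k,\brho})_{k\in\cJ}.
\]
For $k\in\cH_0$ and $i\in\cM_b$, the standardized scores and the Lyapunov ratio are
\[
x_{ik}=\frac{q_{ik}-\sum_{j\in\cM_b}\varrho_{0j}q_{jk}}{\sigma_{k,\brho_0}},
\qquad
L_B=\max_{k\in\cH_0}\sum_{i=1}^N\varrho_{0i}|x_{ik}|^3 .
\]
We allow $\Gamma$ to depend on $B$, and assume
\begin{equation}\label{eq:A}
\Gamma>1,\qquad \brho_0\in\cP_\Gamma,\qquad \frac{L_B}{\min(\Gamma-1,1)}\longrightarrow0 .
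\end{equation}
For fixed $\Gamma>1$ the last requirement is just $L_B\to0$. This follows from the regularity condition in Theorem~2 of \citet{lf25}, which asks for the same convergence uniformly over outcomes and configurations.

\subsection{The closed sensitivity analysis}

Let $\phi_{\cJ,\brho}\in\{0,1\}$ be a local test of $\bigcap_{k\in\cJ}H_k$ at the configuration $\brho$, where $1$ denotes rejection. The closed sensitivity analysis reports the bound
\begin{equation}\label{eq:v}
v_\Gamma(\cR)=\max\bigl\{|\cJ\cap\cR|:\ \emptyset\ne\cJ\subseteq[K],\ \phi_{\cJ,\brho}=0\text{ for some }\brho\in\cP_\Gamma\bigr\},
\end{equation}
with $\max\emptyset=0$ \citep[Proposition~2]{lf25}. The sensitivity set for the FDP is $\{0,1/|\cR|,\dots,v_\Gamma(\cR)/|\cR|\}$. Since $v_\Gamma$ is nondecreasing in $\Gamma$, coverage at $\Gamma$ is the event
\[
\cC_\Gamma=\{V(\cR)\le v_{\Gamma'}(\cR)\text{ for all }\cR\subseteq[K]\text{ and all }\Gamma'\ge\Gamma\}.
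\]
By \eqref{eq:v}, with $\cR=\cH_0$ for the forward implication,
\begin{equation}\label{eq:cover}
\cC_\Gamma\text{ occurs}\iff\phi_{\cJ,\brho}=0\text{ for some }\cJ\supseteq\cH_0\text{ and some }\brho\in\cP_\Gamma .
\end{equation}
The \emph{maximum tests} with positive critical values $c_1,\dots,c_K$ are
\begin{equation}\label{eq:max}
\phi_{\cJ,\brho}=\mathbf 1\Bigl\{\max_{k\in\cJ}|X_{k,\brho}|\ge c_{|\cJ|}\Bigr\}.
\end{equation}
\citet{lf25} use $c_j^*=z_{\alpha/(2j)}$. We write $v_\Gamma^*$ for the resulting bound.

\section{Error rates of the sensitivity sets}\label{sec:main}

\subsection{The exact worst case for the Bonferroni procedure}

Define $\pi_1(c)=\Phi(c)$, and $\pi_j(c)=\{2\Phi(c)-1\}^{j/2}$ for $j\ge2$.

\begin{theorem}[Simultaneous validity at half the nominal error]\label{thm:half}
Let $K$ be fixed and assume \eqref{eq:A}. The maximum tests \eqref{eq:max} satisfy $\P(\cC_\Gamma)\ge\pi_m(c_m)-o(1)$. In particular,
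\[
\P\bigl\{V(\cR)\le v^*_{\Gamma'}(\cR)\text{ for all }\cR\subseteq[K]\text{ and all }\Gamma'\ge\Gamma\bigr\}\ \ge\ 1-\frac\alpha2-o(1).
\]
\end{theorem}

The theorem concerns the value of $\Gamma$ at which the analysis is run. It covers a true configuration on the boundary of $\cP_\Gamma$, and it also covers a study with no hidden bias that is analyzed at some $\Gamma>1$.

\begin{proposition}[Sharpness]\label{prop:sharp}
Fix $1\le m\le K$ and use the maximum tests. Let $\Gamma=\Gamma_n\ge1$ be bounded, with $\sqrt n(\Gamma-1)/\sqrt\Gamma\to w\in[0,\infty]$. There are studies with $B=mn$ pairs, binary outcomes, $m$ true hypotheses, $\brho_0\in\cP_\Gamma$ and $L_B\asymp n^{-1/2}$, for which
\[
\P(\cC_\Gamma)\longrightarrow\{\Phi(c_m)-\bPhi(c_m+w)\}^m .
\]
\end{proposition}

For fixed $\Gamma>1$ we have $w=\infty$, and $m=1$ gives coverage $1-\alpha/2$ for $v_\Gamma^*$. The constant in Theorem~\ref{thm:half} is therefore exact for every $K$. Finite $w$ gives coverage below $1-\alpha/2$, so the last condition in \eqref{eq:A} cannot be weakened to boundedness of the ratio.

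If the number $m\ge2$ of true hypotheses is prescribed, the two results place the worst-case coverage of $v_\Gamma^*$ between $(1-\alpha/m)^{m/2}$ and $\{1-\alpha/(2m)\}^m$. These numbers differ by at most $\alpha^2/(8m)$.

\subsection{A square-root law for two-sided local tests}

In large samples, the deviates of the null outcomes at $\brho_0$ form a normal vector $G$. A small change in the configuration translates $G$, and the available translations contain a convex cone. If the local test accepts on a set $A$, then the sensitivity analysis accepts on the sum of $A$ and that cone.

\begin{example}\label{ex:cone}
Let $G\sim\mathcal N(0,I_2)$ and $A=(-c,c)^2$, and let the cone be generated by $(1,1)$ and $(1,-1)$. The sum is
\[
\{y:\ y_1>-c,\ \ y_1-|y_2|>-2c\}.
\]
Either tail of $G_2$ can cause a rejection. The sum contains none of the four quadrants $\{\pm y_1>-c,\ \pm y_2>-c\}$, so one cannot discard one tail of each outcome and apply a union bound.
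\end{example}

What Rosenbaum's model provides is that the covariance of $G$ is built from the generators of the cone. Each unit contributes one direction to the covariance, and its odds of treatment can always be moved either up or down. This is the hypothesis of the following inequality.

\begin{lemma}\label{lem:harris}
Let $G\sim\mathcal N(0,\Sigma)$, where $\Sigma=\sum_{j=1}^J w_jw_j^\top$ for vectors $w_j\in\R^m$, and let $C=\{\sum_jt_jw_j:t_j\ge0\}$. For every open set $A\subseteq\R^m$ with $A=-A$,
\[
\P(G\in A+C)\ge\P(G\in A)^{1/2}.
\]
\end{lemma}

The set $A$ need not be convex, so the argument applies well beyond maximum tests. Call local tests \emph{two-sided of level $\alpha$} if
\[
\phi_{\cJ,\brho}=\mathbf 1\{\psi_\cJ(X_{\cJ,\brho},\Sigma_{\cJ,\brho})\ge0\},
\]
where $\psi_\cJ$ is continuous, $\psi_\cJ(-y,\Sigma)=\psi_\cJ(y,\Sigma)$, and $\P\{\psi_\cJ(G,\Sigma)<0\}\ge1-\alpha$ for every correlation matrix $\Sigma$ and $G\sim\mathcal N(0,\Sigma)$. Besides the Bonferroni test, examples include the tests that compare $\max_k|y_k|$ or $\sum_ky_k^2$ with its $1-\alpha$ quantile under $\Sigma$.

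\begin{theorem}[Square-root law]\label{thm:sqrt}
Let $K$ be fixed and assume \eqref{eq:A}. Any two-sided local tests of level $\alpha$ satisfy
\[
\P(\cC_\Gamma)\ge\sqrt{1-\alpha}-o(1).
\]
For each fixed $\Gamma>1$, no larger constant holds for all $K$ and all such tests.
\end{theorem}

Thus any family of two-sided local tests may be run at level $2\alpha-\alpha^2$.

\subsection{More powerful sensitivity sets}

Let $\widetilde v_\Gamma$ be the bound \eqref{eq:v} for the maximum tests with critical values
\begin{equation}\label{eq:ctilde}
\widetilde c_1=z_\alpha,\qquad 2\Phi(\widetilde c_j)-1=(1-\alpha)^{2/j}\quad(j\ge2).
\end{equation}
It is computed by Algorithm~1 of \citet{lf25}, with the quantile $\chi^2_{1,1-\alpha/j}$ replaced by $\widetilde c_j^{\,2}$.

\begin{corollary}\label{cor:new}
Let $K$ be fixed.
\begin{enumerate}
\item[(i)] We have $\widetilde c_j\le z_{\alpha/j}<c_j^*$ for every $j$. Hence $\widetilde v_\Gamma(\cR)\le v_\Gamma^*(\cR)$ for every data set, $\cR$ and $\Gamma$.
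\item[(ii)] Under \eqref{eq:A}, the bound $\widetilde v_\Gamma$ has simultaneous coverage at least $1-\alpha-o(1)$.
\item[(iii)] Any critical values with the property in (ii), even at a single fixed $\Gamma>1$, satisfy $\Phi(c_j)^j\ge1-\alpha$ for all $j\le K$. Hence $c_1\ge\widetilde c_1$, and for $j\ge2$,
\[
\bPhi(c_j)\le\frac{2}{1+(1-\alpha)^{1/j}}\,\bPhi(\widetilde c_j).
\]
\end{enumerate}
\end{corollary}

At $\alpha=0.05$ the factor in (iii) is below $1.013$, and it decreases to one as $j$ grows. Table~\ref{tab:crit} compares the critical values.

\begin{table}[ht]
\centering
\begin{tabular}{lccccc}
\toprule
Size $j$ of the intersection & 1 & 2 & 5 & 10 & 21\\
\midrule
$c_j^*$ of \citet{lf25} & 1.960 & 2.241 & 2.576 & 2.807 & 3.038\\
$\widetilde c_j$ in \eqref{eq:ctilde} & 1.645 & 1.960 & 2.321 & 2.569 & 2.815\\
Lower limit in Corollary~\ref{cor:new}(iii) & 1.645 & 1.955 & 2.319 & 2.568 & 2.815\\
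\bottomrule
\end{tabular}
\caption{Critical values at $\alpha=0.05$.}\label{tab:crit}
\end{table}

The generalized sensitivity value of \citet{lf25}, which extends that of \citet{zhao}, is $\Gamma^*(\cR,r)=\inf\{\Gamma\ge1:v_\Gamma^*(\cR)>r\}$. It involves all $\Gamma\ge1$, whereas the smaller critical values are not valid at $\Gamma=1$. To join the two regimes, choose a nonrandom cutoff $\Gamma^\circ>1$ and put
\[
v_\Gamma^\dagger(\cR)=\max\bigl\{v^*_{\min(\Gamma,\Gamma^\circ)}(\cR),\ \widetilde v_\Gamma(\cR)\bigr\}.
\]

\begin{corollary}\label{cor:all}
Let $K$ be fixed and suppose that $L_B/\min(\Gamma^\circ-1,1)\to0$. For any sequence $\Gamma_0\ge1$ with $\brho_0\in\cP_{\Gamma_0}$,
\[
\P\bigl\{V(\cR)\le v_\Gamma^\dagger(\cR)\text{ for all }\cR\subseteq[K]\text{ and all }\Gamma\ge\Gamma_0\bigr\}\ge1-\alpha-o(1).
\]
The bound $v_\Gamma^\dagger$ is nondecreasing in $\Gamma$ and never exceeds $v_\Gamma^*$.
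\end{corollary}

Every generalized sensitivity value computed from $v^\dagger$ is therefore at least $\Gamma^*(\cR,r)$. When $L_B=O(B^{-1/2})$, one may take $\Gamma^\circ=1+B^{-1/4}$.

\section{A growing number of outcomes}\label{sec:many}

The proof of Theorem~\ref{thm:half} takes a normal limit in a fixed dimension. When $K$ is large we work with the assignment distribution directly, and construct a configuration one matched set at a time.

\begin{theorem}[Many outcomes]\label{thm:many}
Fix $\Gamma>1$ and $M<\infty$. Suppose that $\brho_0\in\cP_\Gamma$, that $|x_{ik}|\le M/\sqrt B$ for all $i$ and all $k\in\cH_0$, and that $\log K=o(B^{1/12})$. Then $v_\Gamma^*$ has simultaneous coverage at least $1-\alpha/2-o(1)$, and $\widetilde v_\Gamma$ has simultaneous coverage at least $1-\alpha-o(1)$.
\end{theorem}

The condition on the scores holds when they are uniformly bounded and the null variances are at least a constant multiple of $B$. The proof steers the deviates into the acceptance region by many small pushes. Some pushes are supplied by the sensitivity model at no cost. The others require a change in the law of the assignments, and are paid for in relative entropy. By an approximate symmetry, the free pushes save half of the total cost. Bounding probabilities by the cost of a drift is an idea from \citet{bd98} and \citet{lehec}, and our use of a smoothed maximum follows \citet{cck13}.

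\begin{remark}
Some restriction on $K$ is necessary, even for coverage $1-\alpha$. Take uniform assignment within sets of a fixed size $n$, where $(n-1)/\Gamma>2\log n$. For each of the $K=n^B$ possible assignments, include an unaffected binary outcome equal to that assignment, and use its values as scores. Every probability in $\cP_\Gamma$ is at most $p=\Gamma/(\Gamma+n-1)$. The outcome that coincides with the observed assignment therefore has $X_{k,\brho}^2\ge B(1-p)/p=B(n-1)/\Gamma$ for all $\brho\in\cP_\Gamma$. Since $(c_K^*)^2\le2B\log n+2\log(1/\alpha)$, the coverage of $v_\Gamma^*$ is zero for large $B$.
\end{remark}

\section{Discussion}\label{sec:disc}

Allowing for hidden bias pays for the second tail of a two-sided analysis, even when one confounder must account for many dependent outcomes. The worst-case error rate of the procedure of \citet{lf25} is exactly $\alpha/2$ at every $\Gamma>1$, and the worst-case coverage over all two-sided local tests is exactly $\sqrt{1-\alpha}$. The unused error can be spent without adding any computation.

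Two questions remain open. We have not determined the worst-case coverage for a prescribed number $m\ge2$ of true hypotheses. We conjecture that it is $\Phi(c_m)^m$, which would make the last row of Table~\ref{tab:crit} valid. We also do not know the best exponent in Theorem~\ref{thm:many}, and we do not expect it to be $1/12$.

Our guarantees are asymptotic, and they concern sharp null hypotheses under Rosenbaum's model. Lemma~\ref{lem:harris} itself does not depend on that model. Applying it to another sensitivity model requires a normal limit whose covariance can be written in terms of feasible directions of bias.

\newpage
\begin{center}{\LARGE\bfseries Supplementary Material}\end{center}
\appendix

\section{Preliminary results}

\subsection{Two classical inequalities}

Harris's inequality states that an increasing event and a decreasing event, defined in terms of finitely many independent real random variables, are nonpositively correlated \citep{harris,epw}. The inequality of \citet{sidak} states that a centered normal vector $G\in\R^m$ with unit variances satisfies $\P(|G|_\infty<c)\ge\{2\Phi(c)-1\}^m$ for every $c>0$.

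\subsection{Perturbations of the true configuration}

From now on $\varrho_i$ denotes an entry of $\brho_0\in\cP_\Gamma$, and $x_i=(x_{ik})_{k\in\cH_0}\in\R^m$. Then $\sum_{i\in\cM_b}\varrho_ix_i=0$ for each $b$. The vector $W=\sum_iZ_ix_i=X_{\cH_0,\brho_0}$ has covariance $\Sigma_B=\sum_i\varrho_ix_ix_i^\top$, whose diagonal entries are one.

Put $\kappa=1-\Gamma^{-1/2}$, so that $\min(\Gamma-1,1)/4\le\kappa<1$. For $i\in\cM_b$, let $\omega_i=\varrho_i/\min_{j\in\cM_b}\varrho_j\in[1,\Gamma]$. Set $s_i=1$ if $\omega_i\le\sqrt\Gamma$, and $s_i=-1$ otherwise.

\begin{lemma}\label{lem:pert}
For $h\in[0,\kappa/2]^N$ and $i\in\cM_b$, define
\[
\varrho_i(h)=\varrho_i(1+s_ih_i-\bar h_b),\qquad\bar h_b=\sum_{j\in\cM_b}\varrho_js_jh_j .
\]
Then $\brho(h)\in\cP_\Gamma$. Under $\P_{\brho(h)}$, the vector $W$ has mean $d(h)=\sum_i\varrho_is_ih_ix_i$ and a covariance matrix $S(h)$ whose entries differ from those of $\Sigma_B$ by at most $3|h|_\infty$. In particular,
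\[
X_{k,\brho(h)}=\frac{W_k-d_k(h)}{S_{kk}(h)^{1/2}}\qquad(k\in\cH_0).
\]
\end{lemma}

\begin{proof}
The entries of $\brho(h)$ sum to one in each set. Within set $b$ they are proportional to $\omega_i(1+s_ih_i')$, where $h_i'=h_i/(1-\bar h_b)\in[0,\kappa]$. Since $1+\kappa\le\sqrt\Gamma$ and $1-\kappa=1/\sqrt\Gamma$, these numbers lie in $[1,\Gamma]$ by the choice of $s_i$. Hence $\brho(h)\in\cP_\Gamma$.

Because the $x_i$ are centered within sets, the mean of the contribution of set $b$ is $d_b=\sum_{i\in\cM_b}\varrho_is_ih_ix_i$. Therefore
\[
S(h)-\Sigma_B=\sum_i\{\varrho_i(h)-\varrho_i\}x_ix_i^\top-\sum_bd_bd_b^\top .
\]
We have $|\varrho_i(h)-\varrho_i|\le2|h|_\infty\varrho_i$ and $\sum_i\varrho_ix_{ik}^2=1$. By the Cauchy--Schwarz inequality, the entries of the two sums are at most $2|h|_\infty$ and $|h|_\infty^2$ in absolute value.
\end{proof}

\section{Proofs of results in Section~\ref{sec:main}}

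\subsection{Proof of Lemma~\ref{lem:harris}}

\begin{proof}
Write $G=\sum_jg_jw_j$ with independent standard normal $g_j$. The event $\{G\in A+C\}$ is increasing in $(g_1,\dots,g_J)$, and the event $\{G\in A-C\}$ is decreasing. Both contain $\{G\in A\}$. They have the same probability, because $A=-A$ and $G$ is symmetric. Harris's inequality gives
\[
\P(G\in A)\le\P(G\in A+C,\ G\in A-C)\le\P(G\in A+C)^2.\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:half} and~\ref{thm:sqrt}}\label{app:fixed}

\begin{proof}
It suffices to show that every subsequence has a further subsequence along which the asserted bound holds. We may thus take $\cH_0$ to be constant. Write the local test for $\cH_0$ as $\mathbf 1\{\psi(X_{\cH_0,\brho},\Sigma_{\cH_0,\brho})\ge0\}$, with $\psi$ continuous and even in its first argument. For the maximum tests, $\psi(y,\Sigma)=|y|_\infty-c_m$.

\emph{Step 1: the normal limit.} Let $|\cdot|$ be the Euclidean norm. For $x_i\ne0$ put $u_i=s_ix_i/|x_i|$, and define a measure on the unit sphere by
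\[
\nu_B=\sum_{i:\,x_i\ne0}\varrho_i|x_i|^2\,\delta_{u_i}.
\]
It has total mass $m$, and $\int uu^\top d\nu_B=\Sigma_B$. Pass to a subsequence along which $\nu_B$ converges weakly to some $\nu$. Then $\Sigma_B\to\Sigma=\int uu^\top d\nu$. Moreover
\begin{equation}\label{eq:lyap}
\sum_i\varrho_i|x_i|^3\le m^{3/2}L_B\longrightarrow0,
\end{equation}
so Lyapunov's theorem shows that $W$ converges in distribution to $G\sim\mathcal N(0,\Sigma)$.

The matrix $\Sigma/m$ is the mean of a probability measure on the compact set $\{uu^\top:u\in\operatorname{supp}\nu\}$, so it lies in the convex hull of that set. Hence $\Sigma=\sum_{j=1}^Jw_jw_j^\top$, where each $w_j$ is a positive multiple of a point of $\operatorname{supp}\nu$. Let $C$ be the cone generated by the $w_j$, and let $A=\{y:\psi(y,\Sigma)<0\}$. The set $A$ is open and symmetric.

\emph{Step 2: attainable translations.} Let $f\ge0$ be a continuous function on the sphere. Put $\eta_B=(\kappa L_B)^{1/2}$ and
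\[
h_i=f(u_i)\,|x_i|\,\mathbf 1\{|x_i|\le\eta_B\},
\]
with $h_i=0$ if $x_i=0$. By \eqref{eq:A}, $\eta_B/\kappa=L_B/\eta_B=(L_B/\kappa)^{1/2}\to0$. Thus $|h|_\infty=o(\kappa)$, Lemma~\ref{lem:pert} applies for large $B$, and $S(h)\to\Sigma$. By \eqref{eq:lyap},
\[
\Bigl|d(h)-\int uf(u)\,d\nu_B\Bigr|\le(\max f)\sum_{i:\,|x_i|>\eta_B}\varrho_i|x_i|^2\le(\max f)\,\frac{m^{3/2}L_B}{\eta_B}\longrightarrow0 .
\]
Therefore $d(h)\to d_f=\int uf(u)\,d\nu$.

The vectors $d_f$ form a convex cone. Its closure contains each point of $\operatorname{supp}\nu$, as one sees by letting $f$ concentrate near that point with $\int f\,d\nu=1$. Its closure therefore contains $C$.

\emph{Step 3: acceptance.} The local test for $\cH_0$ depends on the assignment only through $W$. By Skorokhod's representation theorem, we may suppose that $W\to G$ almost surely. Consider a sample point at which this convergence holds and $G\in A+C$. Since $A$ is open, Step~2 supplies an $f$ with $G-d_f\in A$. For the corresponding $h$, Lemma~\ref{lem:pert} gives
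\[
\psi\bigl(X_{\cH_0,\brho(h)},\Sigma_{\cH_0,\brho(h)}\bigr)\longrightarrow\psi(G-d_f,\Sigma)<0 .
\]
At this sample point, then, the local test accepts at some configuration in $\cP_\Gamma$ for all large $B$. By \eqref{eq:cover}, Fatou's lemma and Lemma~\ref{lem:harris},
\begin{equation}\label{eq:key}
\liminf\P(\cC_\Gamma)\ge\P(G\in A+C)\ge\P(G\in A)^{1/2}.
\end{equation}
This proves the bound in Theorem~\ref{thm:sqrt}.

\emph{Step 4: maximum tests.} Here $A=(-c_m,c_m)^m$. If $m\ge2$, then \eqref{eq:key} and \v Sid\'ak's inequality give the bound $\pi_m(c_m)$. If $m=1$, the cone $C$ contains a half-line, so $A+C$ contains $(-c_1,\infty)$ or $(-\infty,c_1)$. The first inequality in \eqref{eq:key} then gives $\Phi(c_1)$. Finally, $\pi_1(c_1^*)=1-\alpha/2$, and for $m\ge2$ Bernoulli's inequality gives
\[
\pi_m(c_m^*)=(1-\alpha/m)^{m/2}\ge1-\alpha/2 .
\]
This proves Theorem~\ref{thm:half}.

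\emph{Step 5: sharpness in Theorem~\ref{thm:sqrt}.} Choose $c_j$ with $2\Phi(c_j)-1=(1-\alpha)^{1/j}$. These maximum tests are two-sided of level $\alpha$ by \v Sid\'ak's inequality. Proposition~\ref{prop:sharp}, proved independently below, gives studies with $m=K$ and limiting coverage $[\{1+(1-\alpha)^{1/K}\}/2]^K$. This tends to $\sqrt{1-\alpha}$ as $K\to\infty$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sharp}}

\begin{proof}
Divide the pairs into $m$ blocks of size $n$. Treat the first unit of each pair with probability $\theta=\Gamma/(1+\Gamma)$, and use the observed outcomes as scores. For $k\le m$, let both potential values of outcome $k$ equal one for the first unit of each pair in block $k$, and zero for all other units. Then $T_1,\dots,T_m$ are independent $\operatorname{Binomial}(n,\theta)$ variables, and $L_B\asymp n^{-1/2}$.

For $k>m$, let $r_{Tik}=1$ and $r_{Cik}=0$ for all $i$. Then $X_{k,\brho}\ge2\sqrt B/(1+\Gamma)$ for every $\brho\in\cP_\Gamma$, so for large $B$ any intersection containing such a $k$ is rejected. By \eqref{eq:cover}, $\cC_\Gamma$ is then the event that the local test for $\{1,\dots,m\}$ accepts at some configuration. The configuration can be chosen separately in each block.

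Suppose that the first units in block $k$ are given probabilities with average $p\in[1-\theta,\theta]$. Then $\mu_{k,\brho}=np$ and $\sigma_{k,\brho}^2\le np(1-p)$, with equality when the probabilities are equal. So $|X_{k,\brho}|<c_m$ is attainable if and only if $|g_k(p)|<c_m$ for some $p\in[1-\theta,\theta]$, where
\[
g_k(p)=\frac{T_k-np}{\sqrt{np(1-p)}} .
\]
The function $g_k$ is continuous and decreasing, and $g_k(1-\theta)=g_k(\theta)+\sqrt n(\Gamma-1)/\sqrt\Gamma$. The condition is therefore
\[
-c_m-\sqrt n(\Gamma-1)/\sqrt\Gamma<g_k(\theta)<c_m .
\]
The variables $g_k(\theta)$ are independent and asymptotically standard normal, which gives the result.
\end{proof}

\subsection{Proofs of Corollaries~\ref{cor:new} and~\ref{cor:all}}

\begin{proof}[Proof of Corollary~\ref{cor:new}]
For $j\ge2$ we have $(1-\alpha)^{2/j}\le1-2\alpha/j$, so $\widetilde c_j\le z_{\alpha/j}$. Lowering the critical values removes sets $\cJ$ from the maximum in \eqref{eq:v}, which proves (i). Part (ii) follows from Theorem~\ref{thm:half}, because $\pi_j(\widetilde c_j)=1-\alpha$ for every $j$.

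For (iii), Proposition~\ref{prop:sharp} with $m=j$ and $w=\infty$ forces $\Phi(c_j)^j\ge1-\alpha$. With $y=(1-\alpha)^{1/j}$ this says that $\bPhi(c_j)\le1-y$, while $\bPhi(\widetilde c_j)=(1-y^2)/2$ for $j\ge2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Both terms defining $v_\Gamma^\dagger$ are nondecreasing in $\Gamma$ and are at most $v_\Gamma^*$. For the coverage, consider two subsequences.

If $\Gamma_0\le\Gamma^\circ$, then $v_\Gamma^\dagger\ge v_{\Gamma_0}^*$ for all $\Gamma\ge\Gamma_0$. Since $L_B\to0$, the central limit theorem and a union bound show that the Bonferroni test for $\cH_0$ accepts at $\brho_0$ with probability at least $1-\alpha-o(1)$. Now apply \eqref{eq:cover}.

If $\Gamma_0>\Gamma^\circ$, then \eqref{eq:A} holds at $\Gamma_0$, and $v_\Gamma^\dagger\ge\widetilde v_{\Gamma_0}$ for all $\Gamma\ge\Gamma_0$. Now apply Corollary~\ref{cor:new}(ii).
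\end{proof}

\section{Proof of Theorem~\ref{thm:many}}

\begin{proof}
Put $\varepsilon=M/\sqrt B$, so that $|x_i|_\infty\le\varepsilon$ and $L_B\le\varepsilon$. The argument in Section~\ref{app:fixed} involves only the null outcomes, so it covers subsequences along which $m$ is bounded. We may therefore assume that $m\to\infty$.

Let $z$ be $c_m^*$ or $\widetilde c_m$. Then $\{2\Phi(z)-1\}^m\to p$, where $p=e^{-\alpha}$ or $p=(1-\alpha)^2$ respectively. Define
\[
\mathcal A=\{|X_{\cH_0,\brho}|_\infty<z\text{ for some }\brho\in\cP_\Gamma\}.
\]
We show that $\liminf\P(\mathcal A)\ge\sqrt p$. This suffices by \eqref{eq:cover}, since $e^{-\alpha/2}\ge1-\alpha/2$.

Set $\ell=\log(2m)$ and $\lambda=\ell^{3/2}$. By assumption $\ell^6/\sqrt B\to0$. In particular $\varepsilon\lambda\to0$ and $B(\varepsilon\lambda)^3\to0$. For both choices of $z$, the quantity $m\bPhi(z)$ is bounded above and away from zero, so $z=O(\ell^{1/2})$. Fix a small $\eta>0$. Below, $C$ and the implied constants may depend on $\eta$, $M$ and $\alpha$, but not on $B$.

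For a function $u$ on $\R^m$, let $\|D^ju\|$ be the supremum of $|D^ju(y)[v_1,\dots,v_j]|$ over all $y$ and all directions with $|v_r|_\infty\le1$. Put
\[
\nrm u=\max_{0\le j\le3}\lambda^{-j}\|D^ju\| .
\]
We have $\nrm{uv}\le8\nrm u\nrm v$, and averaging translates of $u$ does not increase $\nrm u$.

\medskip
\emph{Step 1: smoothing the acceptance region.} Let $\delta=\eta\ell^{-1/2}$ and
\[
\Xi(y)=\frac\delta\ell\log\sum_{k\in\cH_0}\bigl(e^{\ell y_k/\delta}+e^{-\ell y_k/\delta}\bigr).
\]
Then $|y|_\infty\le\Xi(y)\le|y|_\infty+\delta$. For $1\le j\le4$, $D^j\Xi[v_1,\dots,v_j]$ is $(\ell/\delta)^{j-1}$ times a joint cumulant of variables bounded by one, so $\|D^j\Xi\|\le C\lambda^{j-1}$.

Choose a smooth $\chi:\R\to[\eta,1]$ that equals $1$ on $(-\infty,-2]$ and $\eta$ on $[-1,\infty)$. Put $F(y)=\chi\{(\Xi(y)-z)/\delta\}$. This function is even, and
\begin{equation}\label{eq:F}
|y|_\infty\le z-3\delta\ \Longrightarrow\ F(y)=1,\qquad F(y)>\eta\ \Longrightarrow\ |y|_\infty<z-\delta .
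\end{equation}
Let $\xi_1,\dots,\xi_B$ be independent, where $\xi_b$ takes each of the values $x_i$ and $-x_i$ with probability $\varrho_i/2$, for $i\in\cM_b$. Define
\[
F_b(y)=\E F(y+\xi_{b+1}+\dots+\xi_B),\qquad 0\le b\le B .
\]
Each $F_b$ is even and takes values in $[\eta,1]$. By the chain rule,
\begin{equation}\label{eq:deriv}
\|D^jF_b\|+\|D^j\log F_b\|+\|D^j(1/F_b)\|\le C\ell^{1/2}\lambda^{j-1}\qquad(1\le j\le4).
\end{equation}
In particular $F_b$, $\log F_b$ and $1/F_b$ have bounded $\nrm{\cdot}$ norms.

Replace the $\xi_b$, one at a time, by centered normal vectors $G_b$ with the same covariances. Since $\E|G_b|_\infty^3\le C\varepsilon^3\ell^{3/2}$, Taylor's theorem shows that $F_0(0)$ changes by at most $CB(\varepsilon\lambda)^3\ell^{3/2}=O(\ell^6/\sqrt B)$. The sum of the $G_b$ has unit variances. By \eqref{eq:F} and \v Sid\'ak's inequality,
\begin{equation}\label{eq:F0}
F_0(0)\ge\{2\Phi(z-3\delta)-1\}^m-o(1)\ge p-C_0\eta-o(1).
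\end{equation}
Here $C_0$ depends only on $\alpha$. Indeed, lowering $z$ by $3\delta$ costs at most
\[
6m\delta\,\Phi'(z-3\delta)\le6\delta(1+z)e^{3\delta z}\,m\bPhi(z),
\]
and $\delta(1+z)$ is at most $\eta$ times a constant depending only on $\alpha$. We take $\eta$ so small that $p_\eta=p-C_0\eta>4\eta$.

\medskip
\emph{Step 2: a modified law for the assignments.} For $i\in\cM_b$ and $y\in\R^m$, define
\[
t_i(y)=D\log F_b(y)[x_i],\qquad h_i=(s_it_i)^-,\qquad e_i=s_i(s_it_i)^+,\qquad a_i=e_i-\sum_{j\in\cM_b}\varrho_je_j,
\]
where $t^\pm=\max(\pm t,0)$. Thus $h_i\ge0$ and $e_i-s_ih_i=t_i$. By \eqref{eq:deriv}, all four quantities are $O(\varepsilon\ell^{1/2})$, uniformly in $i$ and $y$.

Start from $Y_0=0$. At stage $b$, evaluate these quantities at $y=Y_{b-1}$. Treat unit $i\in\cM_b$ with probability $\varrho_i(1+a_i)$, and if unit $i$ is treated set
\[
Y_b=Y_{b-1}+x_i-\sum_{j\in\cM_b}\varrho_js_jh_jx_j .
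\]
For large $B$ this defines a law $\Q$ for the assignments. The vector $h$ is a function of the assignments, it lies in $[0,\kappa/2]^N$, and $Y_B=W-d(h)$.

By Lemma~\ref{lem:pert} and \eqref{eq:F}, on the event $\{F(Y_B)>\eta\}$ we have
\[
|X_{\cH_0,\brho(h)}|_\infty\le\frac{z-\delta}{(1-3|h|_\infty)^{1/2}}<z
\]
for large $B$, because $z|h|_\infty=O(\varepsilon\ell)=o(\delta)$. Hence
\begin{equation}\label{eq:incl}
\{F(Y_B)>\eta\}\subseteq\mathcal A .
\end{equation}

\medskip
\emph{Step 3: comparison with a symmetric process.} Let $\mathsf Q_b$ be the transition operator from $Y_{b-1}$ to $Y_b$ under $\Q$. Define also
\[
\mathsf K_bu(y)=\frac{\E\,(F_bu)(y+\xi_b)}{F_{b-1}(y)},\qquad
\mathsf G_bu=u+\sum_{i\in\cM_b}\varrho_i\Bigl\{t_i\,Du[x_i]+\tfrac12D^2u[x_i,x_i]\Bigr\}.
\]
We claim that, uniformly in $y$,
\begin{equation}\label{eq:onestep}
|\mathsf Q_bu-\mathsf G_bu|+|\mathsf K_bu-\mathsf G_bu|\le C(\varepsilon\lambda)^3\nrm u .
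\end{equation}

Under $\mathsf Q_b$, the increment has mean exactly $\sum_{i\in\cM_b}\varrho_i(e_i-s_ih_i)x_i=\sum_{i\in\cM_b}\varrho_it_ix_i$. It equals $x_i+O(\varepsilon^2\lambda)$ in the maximum norm with probability $\varrho_i\{1+O(\varepsilon\lambda)\}$. A Taylor expansion to second order gives the first bound.

For the second, recall that $F_{b-1}(y)=\E F_b(y+\xi_b)$. Expanding both $F_bu$ and $F_b$ gives
\[
F_{b-1}\,(\mathsf K_bu-u)=\sum_{i\in\cM_b}\varrho_i\Bigl\{DF_b[x_i]\,Du[x_i]+\tfrac12F_b\,D^2u[x_i,x_i]\Bigr\}+O\{(\varepsilon\lambda)^3\nrm u\}.
\]
Dividing by $F_{b-1}=F_b+O(\varepsilon^2\lambda^2)\ge\eta$ proves \eqref{eq:onestep}.

Given a function $H$ and $n\le B$, put $u_n=H$ and $u_{b-1}=\mathsf K_bu_b$. Explicitly,
\[
u_b(y)=\frac{\E\,(F_nH)(y+\xi_{b+1}+\dots+\xi_n)}{F_b(y)},
\]
so $\nrm{u_b}\le C\nrm H$. Summing the differences $\E_\Q u_b(Y_b)-\E_\Q u_{b-1}(Y_{b-1})$ and using \eqref{eq:onestep}, we obtain
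\begin{equation}\label{eq:compare}
\Bigl|\E_\Q H(Y_n)-\frac{\E\,(F_nH)(\xi_1+\dots+\xi_n)}{F_0(0)}\Bigr|\le\frac{C\lambda^3}{\sqrt B}\,\nrm H .
\end{equation}
If $H$ is odd, the second term on the left vanishes, because $F_n$ is even and the $\xi_b$ are symmetric. If instead $H=1/F$ and $n=B$, that term equals $1/F_0(0)$. Markov's inequality, \eqref{eq:F0} and \eqref{eq:incl} then give
\begin{equation}\label{eq:QA}
\Q(\mathcal A)\ge1-\eta\,\E_\Q\{1/F(Y_B)\}\ge1-\eta/p_\eta-o(1).
\end{equation}

\medskip
\emph{Step 4: the relative entropy.} In this step, $t_i$ is evaluated at $Y_{b-1}$ for $i\in\cM_b$. Within each set, $\sum\varrho_ia_i=0$ and $\sum\varrho_ia_i^2\le\sum\varrho_ie_i^2$. Also $e_i^2=(t_i^2+s_it_i|t_i|)/2$. The chain rule for relative entropy and the expansion $(1+a)\log(1+a)=a+a^2/2+O(|a|^3)$ give
\begin{equation}\label{eq:KL}
\operatorname{KL}(\Q\,\|\,\P)\le\frac14\sum_i\varrho_i\,\E_\Q t_i^2+\frac14\sum_i\varrho_is_i\,\E_\Q(t_i|t_i|)+o(1).
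\end{equation}

For the first sum, Taylor's theorem gives
\[
\log F_{b-1}=\log F_b+\frac12\sum_{i\in\cM_b}\varrho_i\bigl\{D^2\log F_b[x_i,x_i]+t_i^2\bigr\}+O(\varepsilon^3\lambda^3).
\]
Together with \eqref{eq:onestep} for $u=\log F_b$, this shows that
\[
\mathsf Q_b\log F_b-\log F_{b-1}=\frac12\sum_{i\in\cM_b}\varrho_it_i^2+O(\varepsilon^3\lambda^3).
\]
Take expectations and sum over $b$. Since $F\le1$,
\begin{equation}\label{eq:even}
\frac12\sum_i\varrho_i\,\E_\Q t_i^2=\E_\Q\log F(Y_B)-\log F_0(0)+o(1)\le\log(1/p_\eta)+o(1).
\end{equation}

For the second sum, let $r$ be the convolution of $w\mapsto w|w|$ with a smooth even density supported in $[-\sqrt\eta,\sqrt\eta]$. Then $r$ is odd and $\bigl|r(w)-w|w|\bigr|\le\eta$. Moreover $|r'(w)|\le C(1+|w|)$, and $r''$ and $r'''$ are bounded.

For $i\in\cM_b$, the function $H(y)=r\{t_i(y)/\varepsilon\}$ is odd, since $F_b$ is even. By \eqref{eq:deriv}, $\nrm{t_i/\varepsilon}\le C\ell^{1/2}$, so the chain rule gives $\nrm H\le C\ell^{3/2}$. Applying \eqref{eq:compare} with $n=b-1$ yields
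\[
|\E_\Q(t_i|t_i|)|\le\varepsilon^2\bigl(\eta+C\ell^6/\sqrt B\bigr).
\]
Since $\sum_i\varrho_i=B$, the second sum in \eqref{eq:KL} is at most $M^2\eta+o(1)$. Combining this with \eqref{eq:KL} and \eqref{eq:even},
\begin{equation}\label{eq:KLfinal}
\operatorname{KL}(\Q\,\|\,\P)\le\frac12\log(1/p_\eta)+\frac{M^2\eta}4+o(1).
\end{equation}

\medskip
\emph{Step 5: conclusion.} Let $\mathrm h(q)=-q\log q-(1-q)\log(1-q)$. The data processing inequality gives
\[
\operatorname{KL}(\Q\,\|\,\P)\ge\Q(\mathcal A)\log\frac1{\P(\mathcal A)}-\mathrm h\{\Q(\mathcal A)\}.
\]
Put $q_\eta=1-\eta/p_\eta>3/4$. The function $\mathrm h$ is decreasing on $[1/2,1]$, so \eqref{eq:QA} and \eqref{eq:KLfinal} imply
\[
\limsup\log\frac1{\P(\mathcal A)}\le\frac{\frac12\log(1/p_\eta)+M^2\eta/4+\mathrm h(q_\eta)}{q_\eta}.
\]
As $\eta\to0$, the right side tends to $\frac12\log(1/p)$. Therefore $\liminf\P(\mathcal A)\ge\sqrt p$.
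\end{proof}

\end{document}
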